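\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \Re {{\rm Re}}
\def \Vol {{\rm Vol}}
\def \RR {\mathbb R}
\def \CC {\mathbb C}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\def \ba {\bar{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Radial measures and tubular neighborhoods of minimal and complex-analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z \subseteq \CC^n$ be an $m$-dimensional complex-analytic variety through the origin. We prove that
$$ \mu(Z + r) \geq \mu(\CC^m + r) $$
for all $r > 0$ and for every rotationally-invariant measure $\mu$, where $Z + r$ is the Euclidean $r$-neighborhood of $Z$.
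We also prove the corresponding sharp inequality for minimal submanifolds and stationary varifolds in $\RR^n$, $n \geq 3$, at any distance from the origin.
Here $\mu$ may be Gaussian in all codimensions, uniform on a ball in codimension at most three, and an arbitrary
rotationally-invariant measure in codimension one. These results extend Klartag's Gaussian inequality for fibers of holomorphic maps.
\end{abstract}

\section{Introduction}

A waist inequality compares the neighborhoods of a set with those of a flat of the same dimension.
For a non-empty closed set $Z \subseteq \RR^n$ let $d(x, Z)$ be the Euclidean distance from $x$ to $Z$, and put
$Z + r = \{ x \, ; \, d(x,Z) \leq r \}$. Klartag \cite{K} proved that if $Z$ is a non-empty fiber of a holomorphic map from $\CC^n$ to $\CC^k$, then
\begin{equation} \mu(Z + r) \geq \mu(E + r) \qquad \qquad \text{for all} \ r > 0, \label{eq_main} \end{equation}
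where $\mu$ is the standard Gaussian measure and $E$ is a flat of complex codimension $k$ with $d(0,E) = d(0,Z)$.
His proof, by Eldan's stochastic localization, depends both on the complex structure and on the Gaussian density.
He asked for a proof without stochastic processes, and explained why his construction is hard to carry out for minimal surfaces.

\smallbreak In this paper we show that either of these two assumptions can be relaxed. We begin with the complex structure.
A closed set $Z \subseteq \RR^n$ is {\it weakly minimal of codimension $k$} if the following holds:
whenever $\vphi$ is $C^2$-smooth near a point $z \in Z$ and $\vphi|_Z$ has a local maximum at $z$,
the Hessian $\nabla^2 \vphi(z)$ has non-positive trace on some subspace of dimension $n-k$.
These are the $(n-k,0)$-sets of White \cite{W}, see also Ambrosio and Soner \cite{AS}.
Examples include properly immersed minimal submanifolds without boundary, supports of stationary varifolds, and complex-analytic sets.

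\begin{theorem} Let $n \geq 3$ and $1 \leq k \leq n$. Let $Z \subseteq \RR^n$ be a non-empty, weakly minimal set of codimension $k$, and let
$E \subseteq \RR^n$ be an affine subspace of codimension $k$ with $d(0,E) = d(0,Z)$.
Let $\mu$ be the orthogonal projection to $\RR^n$ of a rotationally-invariant probability measure $\tilde{\mu}$ on $\RR^{n+k-1}$. Then (\ref{eq_main}) holds true.

If $\tilde{\mu}$ has a positive density, and equality holds for some $r > 0$, then $Z$ is an affine subspace of codimension $k$.
\label{thm_real}
\end{theorem}

The Gaussian measure is allowed for all $k$. Hence Theorem \ref{thm_real} contains Klartag's inequality (which is trivial in $\CC^1$) and determines its equality cases.
When $k = 1$, every rotationally-invariant probability measure is allowed. When $k \geq 2$ we may take the density proportional to $(R^2 - |x|^2)^{(k-3)/2}$ on the ball $R B^n$, where $B^n \subseteq \RR^n$ is the closed unit ball.
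By the Archimedes principle, the uniform measure on a ball in $\RR^n$ is the projection of the uniform measure on a sphere in $\RR^{n+2}$. This yields the following:

\begin{corollary} Let $Z$ and $E$ be as in Theorem \ref{thm_real}, with $k \leq 3$. For instance, $Z$ may be a complex hypersurface. Then for all $r, R > 0$,
$$ \Vol_n \left( (Z + r) \cap R B^n \right) \geq \Vol_n \left( (E + r) \cap R B^n \right). $$
\label{cor_ball}
\end{corollary}

Corollary \ref{cor_ball} is a version for tubes of the area bound of Brendle and Hung \cite{BH}.
Their bound corresponds to the limit $r \rightarrow 0$, and it is valid in all codimensions.
For complex-analytic sets through the origin we can remove all restrictions on the codimension and on the radial profile of the measure.

\begin{theorem} Let $1 \leq m \leq n-1$ and let $Z \subseteq \CC^n$ be a complex-analytic set containing the origin, whose dimension at the origin is at least $m$.
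Then for any rotationally-invariant probability measure $\mu$ on $\CC^n$,
$$ \mu(Z + r) \geq \mu(\CC^m + r) \qquad \qquad \text{for all} \ r > 0, $$
where $\CC^m \subseteq \CC^n$ is a coordinate subspace.
\label{thm_complex}
\end{theorem}

The theorem applies to $Z = f^{-1}(0)$ for any holomorphic $f: \CC^n \rightarrow \CC^{n-m}$ with $f(0) = 0$.
Akopyan and Karasev \cite{AK} proved this inequality when $f$ is homogeneous, and also for odd continuous maps.
They showed moreover that Gromov's Gaussian waist inequality \cite{G}, which concerns a suitably chosen fiber of a continuous map,
fails for all non-trivial, compactly-supported radial measures on $\RR^n$ in codimensions $2 \leq k < n$.
Theorem \ref{thm_complex} therefore has no counterpart for general continuous maps.
We deduce it from a stronger statement, which involves only the part of $Z$ in the closed unit ball $B \subseteq \CC^n$.

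\begin{theorem} Let $1 \leq m \leq n-1$ and let $Z$ be a complex-analytic subset of a neighborhood of $B$, with $0 \in Z$ and of dimension at least $m$ at the origin.
Let $0 < t < 1$, and let $H$ be distributed uniformly among the complex, affine hyperplanes at distance $t$ from the origin. Then,
$$ \PP( H \cap Z \cap B \neq \emptyset ) \geq \PP( H \cap \CC^m \cap B \neq \emptyset ). $$
\label{thm_hyper}
\end{theorem}

\begin{corollary} Let $Z$ be as in Theorem \ref{thm_hyper} and let $0 < \theta < \pi/2$. Then the volume of the geodesic $\theta$-neighborhood of $Z \cap \partial B$ in the sphere $\partial B$
is at least that of the $\theta$-neighborhood of a great sphere of dimension $2m-1$.
\label{cor_sphere}
\end{corollary}

The analogous bound for minimal submanifolds of the sphere appears in \cite{AK}; see Gimeno i Garcia and Palmer \cite{GP} for related concentration results.
Note that $Z \cap \partial B$ is usually not minimal in the sphere.

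\smallbreak Let us describe the proofs, neither of which uses stochastic processes. The first starts from the inequality $\Delta d(\cdot, Z)^2 \leq 2k$,
which for smooth $Z$ goes back to Heintze and Karcher \cite{HK}. Thompson \cite{T} used inequalities of this type to bound moments and tails of the distance from a Brownian motion to a submanifold.
The Gaussian case of Theorem \ref{thm_real} follows by combining it with a heat equation comparison in the style of Cheeger and Yau \cite{CY}, so this case requires only classical tools.
In order to reach other measures we compute the Gaussian deficit exactly. After normalization it turns out to be a completely monotone function of the inverse variance, and we may invert the Laplace transform.
This step is in the spirit of \'Asgeirsson's mean value theorem \cite{As}.

\smallbreak For Theorem \ref{thm_hyper} we attach to each hyperplane a function on $B$, and integrate these functions over the hyperplanes that miss $Z \cap B$.
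The functions are designed so that a certain partial Laplacian is negative only for hyperplanes that miss a flat $m$-dimensional ball, and positive only for those that meet it.
The partial Laplacian of the integral is then smallest in the flat case, and the maximum principle on $Z$ completes the argument.
We do not obtain a common generalization of Theorems \ref{thm_real} and \ref{thm_complex}, see Remark \ref{rem_open}.

\smallbreak In $\CC^n$ we write $\langle z, x \rangle = \sum_j z_j \overline{x_j}$. The orthogonal projection onto a subspace $E$ is $P_E$, and $s_+ = \max \{ s, 0 \}$.
The Levi form of $\vphi$ at $z$ is the Hermitian form $v \mapsto \partial_{\zeta} \partial_{\bar{\zeta}} \vphi(z + \zeta v) |_{\zeta = 0}$.
We refer to Chirka \cite{C} for basic facts on analytic sets.

\section{The distance from a minimal set}

We first recall why the examples above are weakly minimal. Suppose that $Z$ is the support of a stationary $m$-varifold, that $\vphi|_Z$ has a local maximum at $z$, and that $\nabla^2 \vphi(z)$
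has positive trace on all $m$-planes. Subtracting $|x-z|^4$ makes the maximum strict. Let $h \geq 0$ be smooth and non-decreasing, positive at $\vphi(z)$ and zero below $\vphi(z) - \eps$.
For small $\eps$, the field $h(\vphi) \nabla \vphi$ vanishes near the intersection of $Z$ with the boundary of a small ball around $z$. In this ball its divergence along any $m$-plane is non-negative,
and near $z$ it is positive. This contradicts stationarity. For analytic sets we have the following standard, more precise fact.

\begin{lemma}[``maximum principle''] Let $Z \subseteq \CC^n$ be analytic near $z \in Z$, of dimension at least $m \geq 1$ at $z$. Let $\vphi$ be $C^2$-smooth near $z$,
and assume that $\vphi|_Z$ has a local maximum at $z$. Then the Levi form of $\vphi$ at $z$ is non-positive on some $m$-dimensional complex subspace.
\label{lem_max}
\end{lemma}

\begin{proof} Otherwise the Levi form is positive-definite on a subspace $F$ of dimension $n-m+1$. The set $Z \cap (z + F)$ has positive dimension at $z$,
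so it contains the image of a non-constant holomorphic disc $h$ with $h(0) = z$. Near the origin, the Laplacian of $\vphi \circ h$ is non-negative, and it is positive wherever $h' \neq 0$.
Such a function has no local maximum at the origin.
\end{proof}

For the rest of this section and in the next one, $Z, E, n$ and $k$ are as in Theorem \ref{thm_real}, and $r > 0$ is fixed. Set
$$ d(x) = d(x, Z) \qquad \text{and} \qquad u(x) = d(x)^2 / 2. $$
The function $u$ is locally Lipschitz, with $|\nabla u|^2 = 2u$ almost everywhere.

\begin{lemma}[``Laplacian comparison''] The distribution $\nu := k - \Delta u$ is a non-negative measure on $\RR^n$. There is $C > 0$ such that $\nu(\rho B^n) \leq C \rho^{n-1} (1 + \rho)$ for all $\rho > 0$.
\label{lem_lap}
\end{lemma}

\begin{proof} The function $u(x) - |x|^2/2 = \inf_{z \in Z} ( |z|^2/2 - x \cdot z )$ is concave. Hence $\Delta u$ is a measure whose singular part is non-positive.
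By Alexandrov's theorem \cite[Section 6.4]{EG}, at almost any point $x$ the function $u$ has a second-order Taylor polynomial $Q$, and $\Delta Q$ is the density at $x$ of the absolutely-continuous part of $\Delta u$.
Concavity gives $\nabla^2 Q \leq Id$.

Let $z_0 \in Z$ be a nearest point to such an $x$, and put $y = x - z_0$. For any $z \in Z$,
$$ u(z + y) \leq |y|^2/2 = u(z_0 + y). $$
Therefore, for any $\eps > 0$, the restriction of $Q(z + y) - \eps |z - z_0|^2$ to $Z$ has a local maximum at $z_0$. Using weak minimality and letting $\eps \rightarrow 0$, we see that
the $n-k$ smallest eigenvalues of $\nabla^2 Q$ have a non-positive sum. The other $k$ eigenvalues are at most one. Thus $\Delta Q \leq k$, and $\nu \geq 0$.

For the growth bound, use the identity $\int \chi \, d\nu = \int (k \chi + \nabla \chi \cdot \nabla u)$ with a standard cutoff $\chi$ that equals one on $\rho B^n$ and is supported in $2 \rho B^n$, and note that $|\nabla u(x)| \leq d(0) + |x|$.
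\end{proof}

Write $p_t^n(x) = (2 \pi t)^{-n/2} e^{-|x|^2/(2t)}$ for $x \in \RR^n$. For $a, b, \lambda > 0$ define
\begin{equation} I_{a,b}(\lambda) = \int_0^1 \tau^{-n/2} (1 - \tau)^{-k/2 - 1} \exp \left( -\frac{\lambda a}{\tau} - \frac{\lambda b}{1 - \tau} \right) d \tau. \label{eq_I} \end{equation}
For $x \in \RR^n$ and $y \in B^k$ put $b(x,y) = d(x)^2 + r^2 - 2 r d(x) y_1$. This number is positive when $|y| < 1$. Note also that $\nu(\{ 0 \}) = 0$, by Lemma \ref{lem_lap}.

\begin{proposition}[``the Gaussian deficit''] For $\lambda > 0$ and $T = 1 / (2 \lambda)$,
\begin{equation} \int_{Z + r} p_T^n - \int_{E + r} p_T^n = \frac{r^k}{2} \left( \frac{\lambda}{\pi} \right)^{(n+k)/2} \int_{\RR^n} \int_{B^k} I_{|x|^2, b(x,y)}(\lambda) \, dy \, d \nu(x). \label{eq_deficit} \end{equation}
\label{prop_deficit}
\end{proposition}

\begin{proof} For $\rho \geq 0$ and $s > 0$ set
$$ \Phi(\rho^2/2, s) = \int_{r B^k} p_s^k(\rho e_1 - y) \, dy. $$
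The right-hand side is an even, entire function of $\rho$, so $\Phi(w,s)$ is smooth up to $w = 0$. The heat equation in $\RR^k$ reads
\begin{equation} 2 \Phi_s = 2 w \Phi_{ww} + k \Phi_w. \label{eq_heat} \end{equation}
By the divergence theorem, at $w = \rho^2/2$ we have
$$ -\rho \, \Phi_w = r^{k-1} \int_{S^{k-1}} \omega_1 \, p_s^k(\rho e_1 - r \omega) \, d \omega, $$
and also $\int_{S^{k-1}} \omega_1 e^{c \omega_1} d \omega = c \int_{B^k} e^{c y_1} dy$ for any $c \in \RR$. With $c = \rho r / s$ and $\rho = d(x)$ we obtain
\begin{equation} -\Phi_w(u(x), s) = \frac{r^k}{s (2 \pi s)^{k/2}} \int_{B^k} e^{-b(x,y) / (2s)} dy. \label{eq_Phi} \end{equation}

Consider the function $v(x,s) = \Phi(u(x), s)$. Since $u$ is locally Lipschitz and $\Delta u$ is a measure, the chain rule
$\Delta v = \Phi_{ww} |\nabla u|^2 + \Phi_w \Delta u$ holds in the sense of distributions. Indeed, it follows by testing $\Delta u$ against $\chi \cdot \Phi_w(u,s)$ with $\chi$ a test function.
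Hence, by (\ref{eq_heat}),
$$ \Delta v = 2 v_s - \Phi_w(u,s) \, \nu. $$
The functions $v, v_s$ and $\Phi_w(u,s)$ are bounded when $s$ ranges over a compact subset of $(0, \infty)$, and $\nu$ has polynomial growth. We may thus integrate by parts against a Gaussian. For $0 < t < T$ this gives
\begin{equation} \frac{d}{dt} \int_{\RR^n} p_t^n(x) v(x, T-t) \, dx = -\frac{1}{2} \int_{\RR^n} p_t^n(x) \Phi_w(u(x), T-t) \, d \nu(x). \label{eq_der} \end{equation}
As $t \rightarrow 0$, the integral on the left tends to $v(0,T)$, which equals $\int_{E + r} p_T^n$ because $d(0,E) = d(0)$.
As $t \rightarrow T$, the function $v(\cdot, T-t)$ tends to the indicator of $Z + r$ outside the set $\{ d = r \}$. This set has measure zero, since $|\nabla d| = 1$ almost everywhere outside $Z$.
The integral therefore tends to $\int_{Z+r} p_T^n$. We now integrate (\ref{eq_der}) over $(0,T)$, insert (\ref{eq_Phi}) and substitute $t = T \tau$. All integrands are non-negative, and (\ref{eq_deficit}) follows from Tonelli's theorem.
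\end{proof}

\section{From Gaussians to spheres}

By Bernstein's theorem, a function $F: (0, \infty) \rightarrow \RR$ is the Laplace transform of a non-negative measure on $[0, \infty)$ if and only if it is {\it completely monotone}, that is,
$\sum_{i=0}^j (-1)^i \binom{j}{i} F(\lambda + i h) \geq 0$ for all $j \geq 0$ and $\lambda, h > 0$.
This property is preserved under non-negative mixtures, as long as they are finite for all $\lambda$.
The function $I_{a,b}$ is obviously completely monotone. We need to gain an extra half-power of $\lambda$.

\begin{lemma} Let $n \geq 3$, $k \geq 1$ and $a, b > 0$. Then $\sqrt{\lambda} \cdot I_{a,b}(\lambda)$ is completely monotone.
\label{lem_cm}
\end{lemma}

\begin{proof} The function $g(\tau) = \tau^{-(n-3)/2} (1 - \tau)^{-(k-1)/2}$ is log-convex, hence convex, on $(0,1)$. Put $\tau = 1 / (1 + e^{2 \theta})$ and $G(\theta) = g(\tau) \cosh \theta$.
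Then $\tau (1 - \tau) = 1 / (4 \cosh^2 \theta)$ and $d \tau / d \theta = -1 / (2 \cosh^2 \theta)$. Differentiating twice,
\begin{equation} G'' = G + \frac{g''(\tau)}{4 \cosh^3 \theta} \geq G. \label{eq_G} \end{equation}
Set $c_0 = (\sqrt{a} + \sqrt{b})^2$ and $c_1 = 4 \sqrt{ab}$, and define $\theta_0$ by $e^{4 \theta_0} = b/a$. Then
$$ \frac{a}{\tau} + \frac{b}{1 - \tau} = c_0 + c_1 \sinh^2(\theta - \theta_0). $$
With $S(\theta) = G(\theta_0 + \theta) + G(\theta_0 - \theta)$, formula (\ref{eq_I}) becomes
$$ I_{a,b}(\lambda) = 4 e^{-c_0 \lambda} \int_0^{\infty} S(\theta) e^{-c_1 \lambda \sinh^2 \theta} d \theta = 4 e^{-c_0 \lambda} \int_0^{\infty} J(\xi) e^{-c_1 \lambda \xi^2} d \xi, $$
where $J(\sinh \theta) = S(\theta) / \cosh \theta$. The expression $S' \cosh \theta - S \sinh \theta$ vanishes at zero, and by (\ref{eq_G}) its derivative $(S'' - S) \cosh \theta$ is non-negative.
Thus $J$ is positive and non-decreasing on $[0, \infty)$, so it is a non-negative mixture of indicators of rays $[\xi_0, \infty)$ with $\xi_0 \geq 0$.
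It remains to recall Craig's formula, obtained by computing the Gaussian measure of a half-plane in polar coordinates:
$$ \sqrt{\lambda} \int_{\xi_0}^{\infty} e^{-c_1 \lambda \xi^2} d \xi = \frac{1}{\sqrt{\pi c_1}} \int_0^{\pi/2} e^{-c_1 \lambda \xi_0^2 / \cos^2 \phi} \, d \phi. $$
The right-hand side is a mixture of non-increasing exponentials in $\lambda$, and this remains true after multiplication by $e^{-c_0 \lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_real}] Set $N = n+k-1$. For $s \geq 0$ let $\mu_s$ be the projection to $\RR^n$ of the uniform probability measure on the sphere of radius $\sqrt{s}$ in $\RR^N$, and put
$$ D(s) = \mu_s(Z + r) - \mu_s(E + r). $$
Since $\mu$ is a mixture of the measures $\mu_s$ and $D(0) = 0$, we need to show that $D(s) \geq 0$ for $s > 0$.
Polar integration in $\RR^N$ shows that the left-hand side of (\ref{eq_deficit}) equals
$\Gamma(N/2)^{-1} \lambda^{N/2} \int_0^{\infty} e^{-\lambda s} s^{N/2 - 1} D(s) ds$. Consequently, for a constant $c > 0$ depending only on $n, k$ and $r$,
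\begin{equation} \int_0^{\infty} e^{-\lambda s} s^{N/2 - 1} D(s) \, ds = c \int_{\RR^n} \int_{B^k} \sqrt{\lambda} \cdot I_{|x|^2, b(x,y)}(\lambda) \, dy \, d \nu(x) \qquad (\lambda > 0). \label{eq_laplace} \end{equation}
The left-hand side is finite, and by Lemmas \ref{lem_lap} and \ref{lem_cm} the right-hand side is completely monotone. Uniqueness of the Laplace transform implies that $D \geq 0$ almost everywhere.

The map $s \mapsto \mu_s$ is weakly continuous and $Z + r$ is closed, so $\mu_s(Z + r)$ is upper semi-continuous in $s$.
Since $N > k$, the projection of $\mu_s$ to the $k$-dimensional subspace orthogonal to $E$ has a density, so $\mu_s(E + r)$ is continuous in $s > 0$.
Hence $D$ is upper semi-continuous on $(0, \infty)$, and $D \geq 0$ everywhere.

Suppose that $\tilde{\mu}$ has a positive density and that equality holds. Then $D = 0$ almost everywhere, and (\ref{eq_laplace}) forces $\nu = 0$.
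The function $u - k |x|^2 / (2n)$ is thus harmonic and of at most quadratic growth, so $u$ is a non-negative quadratic polynomial. Its zero set $Z$ is an affine subspace, whose codimension is $\Delta u = k$.
\end{proof}

\begin{remark}{\rm Theorem \ref{thm_real} applies also to minimal submanifolds with boundary. Suppose that $\mu$ is supported in $R B^n$, and that $Z$ is a non-empty, relatively closed subset of the open ball $U$ of radius $R' > R + r$ about the origin,
which is weakly minimal at each of its points. Then $Z \cup (\RR^n \setminus U)$ is weakly minimal, because $\RR^n \setminus U$ is a union of hyperplanes. This enlargement changes neither $d(0,Z)$ nor $\mu(Z + r)$.
}\end{remark}

\section{A subharmonic kernel}

We turn to the complex case. In the region $|\alpha|^2 \leq q$, the equation in the next lemma is the heat equation of the sub-Laplacian on $S^{2m-1}$ for functions of one coordinate, with time proportional to $-\log q$.
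We need to know that it preserves subharmonicity, also after extension beyond this region. Preservation of convexity plays a similar role in Hajek's comparison theorem for diffusions \cite{H}.

\begin{lemma} Let $m \geq 2$ and let $f: \CC \rightarrow \RR$ be a subharmonic polynomial in $\alpha$ and $\ba$. Then there is a continuous function $K: \CC \times [0,1] \rightarrow \RR$ with the following properties:
\begin{enumerate}
\item[(i)] $K(\alpha, q) = f(\alpha)$ whenever $q = 1$ or $|\alpha| \geq 1$.
\item[(ii)] $K(0,0)$ is the average of $f(\zeta_1)$ over $\zeta \in S^{2m-1} \subseteq \CC^m$.
\item[(iii)] In $\CC \times (0,1)$ the function $K$ is $C^1$-smooth, with a locally Lipschitz gradient. Outside the surfaces $|\alpha|^2 = q$ and $|\alpha| = 1$ it is smooth, and it satisfies
\begin{equation} K_{\alpha \ba} \geq 0 \qquad \text{and} \qquad (m-1) K_q + \left( 1 - |\alpha|^2 / q \right)_+ K_{\alpha \ba} = 0. \label{eq_K} \end{equation}
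\end{enumerate}
\label{lem_kernel}
\end{lemma}

\begin{proof} We first solve
\begin{equation} (m-1) q F_q + (q - |\alpha|^2) F_{\alpha \ba} = 0, \qquad F(\alpha, 1) = f(\alpha), \label{eq_F} \end{equation}
with $F(\alpha, q) = \sum c_{a,b}(q) \alpha^a \ba^b$, the sum running over $a + b \leq \deg f$. Equation (\ref{eq_F}) amounts to the triangular linear system
\begin{equation} (m-1) q \, c_{a,b}' = ab \, c_{a,b} - (a+1)(b+1) q \, c_{a+1,b+1}. \label{eq_ode} \end{equation}
It has a unique smooth solution for $q > 0$, and by uniqueness $F$ is real. By (\ref{eq_ode}), the derivative of $q^{-ab/(m-1)} c_{a,b}$ is a constant multiple of $q^{-ab/(m-1)} c_{a+1,b+1}$.
Downward induction on $a + b$ thus shows that $q^{-ab/(m-1)} c_{a,b}$ extends continuously to $q = 0$. Hence so does $F$.

Let $M_a$ be the average of $|\zeta_1|^{2a}$ over $S^{2m-1}$, so that $(a + m - 1) M_a = a M_{a-1}$. The average of $F(\sqrt{q} \zeta_1, q)$ is $\sum_a M_a q^a c_{a,a}(q)$, and by (\ref{eq_ode}),
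$$ (m-1) \frac{d}{dq} \sum_{a \geq 0} M_a q^a c_{a,a} = \sum_{a \geq 1} \left[ a (a + m - 1) M_a - a^2 M_{a-1} \right] q^{a-1} c_{a,a} = 0. $$
Therefore $F(0,0)$ is the average of $f(\zeta_1)$.

Next we claim that
\begin{equation} F_{\alpha \ba}(\alpha, q) \geq 0 \qquad \text{when} \ 0 < q \leq 1 \ \text{and} \ |\alpha|^2 \leq q. \label{eq_sub} \end{equation}
Set $v(\beta, t) = e^{t/(m-1)} F_{\alpha \ba}(e^{-t/2} \beta, e^{-t})$. Applying $\partial_{\alpha} \partial_{\ba}$ to (\ref{eq_F}) we find that
\begin{equation} (m-1) v_t = (1 - |\beta|^2) v_{\beta \bar{\beta}} - \frac{m+1}{2} \left( \beta v_{\beta} + \bar{\beta} v_{\bar{\beta}} \right). \label{eq_v} \end{equation}
The right-hand side is non-negative at any minimum point of $v(\cdot, t)$ in the closed unit disc. This is clear at an interior point. At a boundary point the first term vanishes, while the outer radial derivative $\beta v_{\beta} + \bar{\beta} v_{\bar{\beta}}$ is non-positive.
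It follows from (\ref{eq_v}) that for $\delta, T > 0$, the minimum of $v + \delta t$ over $\{ |\beta| \leq 1 \} \times [0,T]$ is attained at $t = 0$, where $v = f_{\alpha \ba} \geq 0$. Letting $\delta \rightarrow 0$ proves (\ref{eq_sub}).

Finally, define
$$ K(\alpha, q) = \begin{cases} F(\alpha, q) & \text{if} \ |\alpha|^2 \leq q, \\ F(\alpha, |\alpha|^2) & \text{if} \ q \leq |\alpha|^2 \leq 1, \\ F(\alpha, 1) & \text{if} \ |\alpha| \geq 1. \end{cases} $$
This function is continuous and satisfies (i) and (ii). By (\ref{eq_F}) we have $F_q = 0$ when $|\alpha|^2 = q > 0$. Hence the first derivatives of the three pieces agree along the interfaces, which gives the regularity asserted in (iii).
In the first region (\ref{eq_K}) follows from (\ref{eq_F}) and (\ref{eq_sub}), and in the third it is obvious.
In the middle region $K_q = 0$ and $K_{\alpha} = F_{\alpha}(\alpha, |\alpha|^2)$. Differentiating (\ref{eq_F}) in $\alpha$ shows that $(m-1) \alpha F_{\alpha q} = F_{\alpha \ba}$ when $q = |\alpha|^2$. Thus, in the middle region,
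$$ K_{\alpha \ba} = \left( F_{\alpha \ba} + \alpha F_{\alpha q} \right)(\alpha, |\alpha|^2) = \frac{m}{m-1} F_{\alpha \ba}(\alpha, |\alpha|^2) \geq 0, $$
by (\ref{eq_sub}). This completes the proof.
\end{proof}

Let $2 \leq m \leq n-1$, fix $R > 1$, and let $\sigma$ be the uniform probability measure on the sphere of radius $R$ about the origin in $\CC^n$. Given $K$ as in Lemma \ref{lem_kernel}, put
$$ K^x(z) = K( \langle z, x \rangle, |z|^2 ) \qquad \qquad (x \in \CC^n, z \in B). $$
Fix $z$ with $0 < |z| < 1$. For $\sigma$-almost any $x$ we have $|\langle z, x \rangle| \notin \{ |z|, 1 \}$, and then $K^x$ is smooth near $z$. Moreover, the gradients of the functions $K^x$ with $|x| = R$ are uniformly Lipschitz near $z$.
By dominated convergence, for any Borel set $A$ the function $\int_A K^x d \sigma(x)$ is $C^2$-smooth in $\{ 0 < |z| < 1 \}$, and it may be differentiated twice under the integral sign.

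By unitary invariance there is a function $\psi$, continuous on $[0,1]$ and $C^2$-smooth in $(0,1)$, such that for any $m$-dimensional complex subspace $E$,
\begin{equation} \psi(|z|^2) = \int_{\{ |P_E x| < 1 \}} K^x(z) \, d \sigma(x) \qquad \qquad (z \in E \cap B). \label{eq_psi} \end{equation}
Write $\Psi_0(z) = \psi(|z|^2)$ for $z \in B$. For a complex subspace $T$, let $L_T \vphi(z)$ be the trace on $T$ of the Levi form of $\vphi$ at $z$.

\begin{proposition}[``flats are extremal''] Let $0 < |z| < 1$ and let $T \subseteq z^{\perp}$ be a complex subspace of dimension $m-1$. Then for any Borel set $A \subseteq \CC^n$,
$$ \int_A L_T K^x(z) \, d \sigma(x) \geq L_T \Psi_0(z). $$
\label{prop_flat}
\end{proposition}

\begin{proof} Abbreviate $\alpha = \langle z, x \rangle$ and $q = |z|^2$. For a unit vector $v \in T$ and a small $\zeta \in \CC$ we have
$K^x(z + \zeta v) = K(\alpha + \zeta \langle v, x \rangle, q + |\zeta|^2)$. We sum over an orthonormal basis of $T$ and use (\ref{eq_K}). For $\sigma$-almost any $x$,
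$$ L_T K^x(z) = |P_T x|^2 K_{\alpha \ba} + (m-1) K_q = \left[ |P_T x|^2 - \left( 1 - |\alpha|^2/q \right)_+ \right] K_{\alpha \ba}. $$
The subspace $E = \CC z \oplus T$ is $m$-dimensional, and $|P_E x|^2 = |P_T x|^2 + |\alpha|^2 / q$. Since $K_{\alpha \ba} \geq 0$, we see that $L_T K^x(z) \leq 0$ when $|P_E x| < 1$, and $L_T K^x(z) \geq 0$ otherwise. Hence
$$ \int_A L_T K^x(z) \, d \sigma(x) \geq \int_{\{ |P_E x| < 1 \}} L_T K^x(z) \, d \sigma(x) = L_T \Psi_0(z). $$
The last equality follows by differentiating (\ref{eq_psi}) along $z + T \subseteq E$.
\end{proof}

\section{Random hyperplanes and complex tubes}

For $0 \neq x \in \CC^n$ let $H_x = \{ z \in \CC^n \, ; \, \langle z, x \rangle = 1 \}$. If $x$ is distributed according to $\sigma$, then $H_x$ is uniform among the hyperplanes at distance $1/R$ from the origin.
The hyperplane $H_x$ misses $\CC^m \cap B$ if and only if $|P_{\CC^m} x| < 1$. Denote the probability of this event by
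$$ p = \sigma \left( \{ x \, ; \, |P_{\CC^m} x| < 1 \} \right). $$
In all three proofs below we pass to an irreducible component through the origin, and assume that $Z$ has dimension at least $m$ at each of its points.

\begin{proof}[Proof of Theorem \ref{thm_hyper}] Take $R = 1/t$. Fix $0 < \eps < 1$ and set
$$ A = \left \{ x \in \CC^n \, ; \, |x| = R, \ |1 - \langle z, x \rangle| \geq \eps \ \text{for all} \ z \in Z \cap B \right \}. $$
As $\eps$ decreases to zero, these sets increase to the event that $H_x$ misses the compact set $Z \cap B$. It therefore suffices to prove that
\begin{equation} \sigma(A) \leq p. \label{eq_goal} \end{equation}

We begin with the case $m = 1$. Here the argument resembles Alexander's use \cite{Al} of the Ahlfors--Beurling estimate for the Cauchy transform. The function
$$ \Psi(z) = \Re \int_A \frac{1 + \langle z, x \rangle}{1 - \langle z, x \rangle} \, d \sigma(x) = \int_A \frac{1 - |\langle z, x \rangle|^2}{|1 - \langle z, x \rangle|^2} \, d \sigma(x) $$
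is pluriharmonic near $Z \cap B$. By the maximum principle there is $z \in Z$ with $|z| = 1$ and $\Psi(0) \leq \Psi(z)$. The integrand is positive exactly when $|\langle z, x \rangle| < 1$, hence
$$ \sigma(A) = \Psi(0) \leq \int_{\{ |\langle z, x \rangle| < 1 \}} \frac{1 - |\langle z, x \rangle|^2}{|1 - \langle z, x \rangle|^2} \, d \sigma(x) = p. $$
In the last step we averaged the Poisson kernel over the rotations $x \mapsto e^{i \theta} x$.

\smallbreak Suppose now that $m \geq 2$. For an integer $j \geq 1$, apply Lemma \ref{lem_kernel} with $f(\alpha) = |1 + \alpha|^{2j}$, and put $\kappa_j = K(0,0) > 0$. By property (ii),
\begin{equation} \lim_{j \rightarrow \infty} \kappa_j^{1/j} = \max_{\zeta \in S^{2m-1}} |1 + \zeta_1|^2 = 4. \label{eq_kappa} \end{equation}
Fix a smooth function $\chi: \CC \rightarrow [0,1]$, independent of $j$, that equals one on the closed unit disc and is supported in $\{ |\alpha|^2 \leq 1 + \eps^2/4 \}$.
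If $\alpha$ is in the support of $\chi$ and $|1 - \alpha| \geq \eps$, then
$$ |1 + \alpha|^2 = 2 + 2 |\alpha|^2 - |1 - \alpha|^2 \leq 4 - \eps^2/2. $$
Thus, with $\eta_j = C j^2 (4 - \eps^2/2)^j$ for a suitable $C > 0$ independent of $j$,
\begin{equation} |\chi f| \leq \eta_j \quad \text{and} \quad R^2 \, |(\chi f)_{\alpha \ba}| \leq \eta_j \qquad \text{on the set} \ \{ |1 - \alpha| \geq \eps \}. \label{eq_eta} \end{equation}
For $z \in B$ define
$$ \Psi(z) = \int_A \chi(\langle z, x \rangle) K^x(z) \, d \sigma(x) \qquad \text{and} \qquad \vphi(z) = \Psi(z) - \Psi_0(z) + 2 \eta_j |z|^2. $$
These functions are continuous in $B$. As in the previous section, they are $C^2$-smooth in $\{ 0 < |z| < 1 \}$, and we may differentiate under the integral sign.

Let $z \in Z$ satisfy $0 < |z| < 1$, and let $T \subseteq z^{\perp}$ be a complex subspace of dimension $m-1$. To estimate $L_T \Psi(z)$ we split $A$ according to the modulus of $\alpha = \langle z, x \rangle$.
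Where $|\alpha| < 1$ the cutoff plays no role, and by Proposition \ref{prop_flat} this part of $A$ contributes at least $L_T \Psi_0(z)$.
Where $|\alpha| > 1$ we have $K = f$, so applying $L_T$ to the integrand gives $|P_T x|^2 (\chi f)_{\alpha \ba}$. This is at least $-\eta_j$, by (\ref{eq_eta}) and the definition of $A$. Consequently,
\begin{equation} L_T \vphi(z) \geq -\eta_j + 2 (m-1) \eta_j > 0. \label{eq_pos} \end{equation}

For $0 < \delta < 1$, let $z$ be a maximum point of $\vphi$ on the compact set $Z \cap \{ \delta \leq |z| \leq 1 \}$. We claim that $|z| = 1$.
Suppose otherwise. All points of the hyperplane $z + z^{\perp}$ have norm at least $|z| \geq \delta$. Hence $z$ is a local maximum of $\vphi$ on $Z \cap (z + z^{\perp})$, even if $|z| = \delta$.
This analytic set has dimension at least $m-1$ at $z$. Lemma \ref{lem_max}, applied within the hyperplane, provides an $(m-1)$-dimensional subspace $T \subseteq z^{\perp}$ with $L_T \vphi(z) \leq 0$.
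This contradicts (\ref{eq_pos}), and the claim follows.

On $Z \cap \partial B$ we have $K^x(z) = f(\langle z, x \rangle) \geq 0$. Therefore $\Psi_0 \geq 0$ there, while $\Psi \leq \eta_j$ by (\ref{eq_eta}).
Since $\delta$ is arbitrary, we conclude that $\vphi \leq 3 \eta_j$ on $(Z \cap B) \setminus \{ 0 \}$. The origin is not isolated in $Z$, so by continuity,
$$ \kappa_j \cdot \left( \sigma(A) - p \right) = \vphi(0) \leq 3 \eta_j. $$
According to (\ref{eq_kappa}), the ratio $\eta_j / \kappa_j$ tends to zero as $j \rightarrow \infty$. This proves (\ref{eq_goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complex}] It suffices to treat the uniform measure on a sphere of radius $R$ about the origin. If $R \leq r$, then this sphere is contained in $Z + r$, as $0 \in Z$.
Otherwise we rescale so that $R^2 - r^2 = 1$. If $|x| = R$ and $z \in H_x \cap Z \cap B$, then
$$ |x - z|^2 = R^2 - 2 + |z|^2 \leq r^2, $$
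and hence $x \in Z + r$. By Theorem \ref{thm_hyper} we obtain $\sigma(Z + r) \geq 1 - p$. On the other hand, a point $x$ with $|x| = R$ lies in $\CC^m + r$ if and only if $|P_{\CC^m} x| \geq 1$. Thus $\sigma(\CC^m + r) = 1 - p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sphere}] Take $R = 1 / \cos \theta$ and $|x| = R$. If $H_x$ meets $Z \cap B$, then by the maximum principle $\Re \langle z, x \rangle \geq 1$ for some $z \in Z \cap \partial B$.
In other words, $x/R$ is within geodesic distance $\theta$ from $Z \cap \partial B$. By Theorem \ref{thm_hyper} this happens with probability at least $1 - p$.
The point $x/R$ is within distance $\theta$ from $\CC^m \cap \partial B$ exactly when $|P_{\CC^m} x| \geq 1$, an event of probability $1-p$.
\end{proof}

\begin{remark}{\rm We do not know whether (\ref{eq_main}) holds for all weakly minimal sets and all rotationally-invariant measures when $k \geq 2$.
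The question remains even for complex-analytic sets that avoid the origin, and for the uniform measure on a ball when $k \geq 4$.

The exponent $1/2$ in Lemma \ref{lem_cm} cannot be increased. Indeed, $\sqrt{\lambda} e^{c_0 \lambda} I_{a,b}(\lambda)$ tends to a positive limit as $\lambda \rightarrow \infty$,
whereas the Laplace transform of a non-negative measure is never asymptotic to a positive multiple of $\lambda^{\delta} e^{-c_0 \lambda}$ with $\delta > 0$.
A similar restriction on the codimension, also related to the Archimedes principle, appears in Brendle's proof of the isoperimetric inequality for minimal submanifolds \cite{B}.
The proof of Theorem \ref{thm_complex} avoids this restriction because hyperplane sections of an analytic set are again analytic, a property that minimal submanifolds lack.
\label{rem_open}
}\end{remark}

\end{document}
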